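# Universal Deterministic Coding Schemes for Achieving Strong Secrecy with Stationary Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that strong secrecy over a wiretap channel requires neither randomness at the encoder nor knowledge of the source statistics. For any main channel and input distribution, we construct a single deterministic, polynomial-time source-channel code. Up to an arbitrarily small margin, it reliably transmits every stationary ergodic source $V$ of entropy rate below $I(X;Y)$. It also makes the output of every discrete memoryless eavesdropper asymptotically independent of every jointly stationary ergodic process $W$ given which the entropy rate of $V$ exceeds $I(X;Z)$. The encoder is not told which process is to be hidden. As a consequence, universal codes with no seed achieve the optimal region for multiplexing confidential and public data, which answers a question of Chou, Vellambi, Bloch, and Kliewer. The same construction performs privacy amplification without a seed at every rate below the conditional entropy rate. Without stationarity, deterministic codes fail. Our main tool is to use the position of the coding window within the source as a seed.

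## I. Introduction

Physical-layer security uses the noise of an eavesdropper's channel to protect messages without a shared key [2], [3]. A standard wiretap code mixes the message with uniform dummy bits, which must be generated and which use up part of the channel capacity. Secure multiplexing [4] avoids both costs by letting other useful data play the part of the dummy bits. Real data, however, are not uniform, and even optimal lossless compression does not make them uniform in variational distance [5], [6].

Chou, Vellambi, Bloch, and Kliewer [1] showed that multiplexing still works for a memoryless public source of known distribution, with the help of a random seed of vanishing rate. They left two problems open. The first asks for *universal* wiretap codes, which would need the public data to carry enough randomness but would not use their statistics. The second asks for actual code constructions. There is reason to doubt that the first can be solved without a seed. An entropy guarantee does not suffice for the deterministic extraction of even one unbiased bit [7], nor for most privacy tasks [8].

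We show that no seed is needed when the data are stationary and ergodic. In its simplest form, our result is the following. Fix the main channel, an input distribution, and $\gamma>0$. One deterministic code transmits $V$ reliably and hides $W$ from the eavesdropper whenever the entropy rates satisfy
$$I(X;Z)+\gamma\le \bar H(V|W)\le \bar H(V)\le I(X;Y)-\gamma .$$
The code does not depend on the law of $V$, on the choice of $W$, or on the eavesdropper's channel. No mixing or finite-memory assumption is made.

Our main contributions are this universal coding theorem (Theorem 1) and two companion results. Theorem 2 shows that determinism and universality cost no rate in the model of [1]. Theorem 3 gives universal privacy amplification without a seed. All codes run in polynomial time, but their guarantees are purely asymptotic.

The construction rests on the fact that a stationary source contains a seed that its statistics cannot corrupt. We mark positions by a rule that commutes with the shift, and we read the distance from the end of the window to the last mark, modulo an integer $D$. This number is nearly uniform, and nearly independent of the source realigned by it.

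Two obstacles remain. First, this seed takes only $D$ values per $D$ source symbols, which is too few for a general source of high entropy. It is just enough for an ergodic source, because a block of $D$ symbols is within $o(D)$ bits of being uniform on a typical set of a Markov approximation. Second, the symbols used to lengthen the seed cannot be discarded, since the receiver needs them. Nor can they be sent in the clear, since the seed would no longer be independent of the remaining data. We therefore send blocks of geometrically increasing length, each protected by a seed that the preceding blocks produce.

**Remark 1.** The closest wiretap results are [1], [9], and [10]. Both schemes of [1] are designed for a known memoryless source. The second also requires a shared secret seed of length $\omega(\sqrt n)$. Watanabe and Oohama [9] give the rate region of deterministic encoders for exactly uniform messages. Hayashi and Matsumoto [10] treat dependent, non-uniform messages and obtain universal codes, but their encoders may use dummy randomness.

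**Remark 2.** For known statistics, deterministic random number generation is characterized in [11]. Universal generators are known for memoryless and finite-memory sources [12], [13]. For all stationary ergodic sources, the Lempel–Ziv output is uniform in the weaker sense of normalized divergence [14]. Zhou and Bruck [15] follow compression with an extractor. Garivier [16] obtains sublinear divergence for stationary sources and uses a public seed to pass to variational distance. Theorem 3 achieves variational distance with no seed and with arbitrary stationary side information.

**Remark 3.** We borrow several tools. Lemma 1 is a universal, finite-window version of Rokhlin's lemma [17]. Lemma 2 is a form of the leftover hash lemma, used for wiretap channels in [10], [18]. Lemma 3 adapts the probabilistic construction of extractors [19]. Geometric seed growth comes from block-source extraction [20], and seed reuse in wiretap codes appears in [18].

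Section II states the model and the results. Section III constructs an invertible randomizer for stationary sources. Section IV derives the achievability results from it, and Section V concludes. The remaining proofs are in the appendices.

## II. Preliminaries and Problem Statement

### A. Notation

Logarithms are in base 2, and constants that enter an algorithm are taken to be rational. We write $\mathbb V(p,p')\triangleq\sup_E|p(E)-p'(E)|$ and $H_\infty(S)\triangleq-\log\max_sp_S(s)$. For a channel $K$, the output distribution induced by an input $S$ is $K(S)$. The symbol $U$ denotes a uniform input.

A *source* is a stationary ergodic process $\omega=(V_t,W_t)_{t\in\mathbb Z}$ with law $\mu$. Here $V_t$ lies in a finite alphabet $\mathcal A$ of size $a\ge2$, and $W_t$ lies in a standard Borel space. The shift is $(\sigma\omega)_t=\omega_{t+1}$, and $W$ denotes the entire sequence $(W_t)$. The entropy rates are
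$$\bar H(V)\triangleq H(V_0|V_{-\infty}^{-1}),\qquad \bar H(V|W)\triangleq H(V_0|V_{-\infty}^{-1},W).$$

Let $\mathsf L(v)$ be the length of the Lempel–Ziv (LZ78) description of $v$, which is prefix-free among words of a given length. Ziv's inequality [21, Sec. 13.5] implies that, for each fixed order $m$,
$$\mathsf L(v_1^\ell)\le-\sum_{t=1}^{\ell}\log p(v_t|v_{t-m}^{t-1})+o(\ell),\tag{1}$$
uniformly over sequences $v_{1-m}^\ell$ and Markov kernels $p$ of order $m$.

### B. Wiretap channel model

Alice reaches Bob through a discrete memoryless channel (DMC) $p_{Y|X}$, and Eve listens through a DMC $p_{Z|X}$. All channel alphabets are finite. Alice observes the window $V_{1-n}^0$ but not $W$. She may also have a confidential message $M_c$, and an open message $M_o$ that need not be protected.

**Definition 1.** A code $\mathcal C_n$ with $N$ channel uses consists of

- a deterministic encoder $f_n:\{0,1\}^{\lfloor nR_o\rfloor}\times\{0,1\}^{\lfloor nR_c\rfloor}\times\mathcal A^n\to\mathcal X^N$;
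- a decoder $g_n$ that maps $\mathcal Y^N$ to the domain of $f_n$.

The messages may be arbitrary measurable functions of $\Xi_n\triangleq(W,V_{-\infty}^{-n})$, and in particular arbitrary constants. Taking suprema over all such functions, we define
$$\mathbf P_e(\mathcal C_n)\triangleq\sup\mathbb P\big[g_n(Y^N)\ne(M_o,M_c,V_{1-n}^0)\big],$$
$$\mathbf S(\mathcal C_n)\triangleq\inf_{\{\bar p_{m_o}\}}\sup\ \mathbb E\,\mathbb V\big(p_{Z^N|\Xi_n},\bar p_{M_o}\big),$$
where the infimum is over families of distributions on $\mathcal Z^N$. Thus $\mathbf S(\mathcal C_n)\to0$ means that Eve's observation can be simulated from the open message alone. When $R_o=0$, her observation is asymptotically independent of $W$, and $M_c$ is semantically secure.

### C. Universal source-channel coding theorems

Throughout, $Q$ is a finite auxiliary variable with $Q-X-YZ$.

**Theorem 1.** *Fix $\mathcal A$, $p_{Y|X}$, $p_{QX}$, and constants $\lambda,\gamma>0$ and $R_c\ge0$. Let $R_o=0$ or $0<R_o<\lambda I(Q;Y)$. There is a sequence of codes with $N=\lceil\lambda n\rceil$, encodable and decodable in time polynomial in $n$, with the following properties.*

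1. *$\mathbf P_e(\mathcal C_n)\to0$ for every source such that*
$$R_c+\bar H(V)\le\lambda I(X;Y|Q)-\gamma.\tag{2}$$
2. *$\mathbf S(\mathcal C_n)\to0$ for every source and every DMC $p_{Z|X}$ that satisfy (2) and*
$$\bar H(V|W)\ge\lambda I(X;Z|Q)+\gamma.\tag{3}$$

The form given in the introduction has $Q$ constant, $\lambda=1$, and $R_o=R_c=0$.

**Example.** Let $V=(V',V'')$ consist of two possibly dependent streams, with $\bar H(V)\le I(X;Y)-\gamma$. Bob recovers both. The stream $V'$ is hidden if $\bar H(V''|V')\ge I(X;Z)+\gamma$. The same code hides $V''$ if $\bar H(V'|V'')\ge I(X;Z)+\gamma$.

We next consider the model of [1]. There, $n$ channel uses carry $n$ symbols of a public source $V$ and an independent confidential message of rate $R_c$, such as a compressed confidential source. Both must be recovered with vanishing error probability, and secrecy means $\max_{m_c}\mathbb V(p_{Z^n|M_c=m_c},p_{Z^n})\to0$.

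**Theorem 2.** *Suppose that, for some $p_{QX}$,*
$$R_c+H<I(X;Y),\qquad R_c<I(X;Y|Q)-I(X;Z|Q),\qquad H>I(X;Z|Q).\tag{4}$$
*Then one sequence of deterministic polynomial-time codes is reliable and secret for all stationary ergodic public sources on $\mathcal A$ whose entropy rate lies in a neighborhood of $H$.*

*Conversely, suppose that a sequence of codes is reliable and secret for one such source of entropy rate $H$ and a uniform message. Then (4) holds with non-strict inequalities for some $p_{QX}$. This remains true if the codes are tailored to the source and use a shared secret seed of $o(n)$ bits.*

The converse is proved in Appendix A.

**Remark 4.** The region (4) coincides with that of [9] for uniform messages and deterministic encoders. It contains the region stated in [1, Theorem 1], whose first constraint has $I(X;Y|Q)$ in place of $I(X;Y)$. The converse in [1] identifies $I(XQ;Y)$ with $I(X;Y|Q)$, which is valid only when $I(Q;Y)=0$.

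**Theorem 3.** *For every $\mathcal A$ and $\rho>0$, there are deterministic polynomial-time functions $\mathrm{Ext}_n:\mathcal A^n\to\{0,1\}^{\rho n+O(\log n)}$ such that, for every source with $\bar H(V|W)>\rho$,*
$$\mathbb V\big(p_{\mathrm{Ext}_n(V_{1-n}^0),W},\ p_U\,p_W\big)\to0 .$$

No rate above $\bar H(V|W)$ is achievable even for a known source, because $H(V_1^n|W)/n\to\bar H(V|W)$.

Finally, stationarity cannot be replaced by an entropy guarantee.

**Proposition 1.** *Suppose that the rows of $p_{Z|X}$ are distinct. Consider deterministic codes with $n$ channel uses and $R_c>0$. Suppose that they are reliable for a uniform message and a public word uniform on a set $\mathcal S_n$. Then there is $\xi>0$ such that, for large $n$, some $\mathcal S_n'\subseteq\mathcal S_n$ has the following properties: $|\mathcal S_n'|\ge\xi|\mathcal S_n|$, and Eve distinguishes two messages with advantage at least $\xi$ when the public word is uniform on $\mathcal S_n'$.*

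*Proof.* See Appendix F. ∎

## III. Coding Architecture Based on Self-Seeded Permutations

We now build an invertible map that turns the window into blocks that look uniform through any sufficiently noisy channel.

### A. A seed from stationarity

Let $r\triangleq\lfloor\frac12\log_an\rfloor$ and $d\triangleq\lfloor\sqrt r\rfloor$. Call a word of length $r$ *aperiodic* if it has no period in $\{1,\dots,d\}$. Let $w(\omega)$ be the lexicographically least aperiodic word that occurs in $V_{1-n}^0$. Let $\mathrm{age}(\omega)$ be the least $t\ge0$ such that an occurrence of $w(\omega)$ ends at time $-t$. If no aperiodic word occurs, set $w(\omega)=\bot$ and $\mathrm{age}(\omega)=0$. For a positive integer $D\le\sqrt{\log\log n}$, define the *clock*
$$\theta(\omega)\triangleq\mathrm{age}(\omega)\bmod D .$$

**Lemma 1.** *If $\bar H(V)>0$, then with probability tending to one, $\theta(\sigma^j\omega)=\theta(\omega)+j \pmod D$ for all $|j|\le D$.*

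*Proof.* See Appendix B. ∎

### B. Channel resolvability with permutations

**Definition 2.** A channel $K$ is *$(\tau,\zeta)$-limited* if there is a distribution $\nu$ such that, for every input $u$, the output $O$ satisfies $\mathbb P[K(O|u)>2^\tau\nu(O)]\le\zeta$.

A random permutation is *pairwise independent* if it maps any two distinct points to a uniformly distributed pair of distinct points.

**Lemma 2.** *Let $K$ be $(\tau,\zeta)$-limited with inputs in $\{0,1\}^L$. Let $H_\infty(S)\ge k$, and let $\Pi$ be a pairwise independent permutation that is independent of $S$. Then*
$$\mathbb E_\Pi\,\mathbb V\big(K(\Pi(S)),K(U)\big)\le\zeta+2^{(\tau-k)/2}.$$

Such a permutation needs a long seed. The next lemma uses a seed with only $D$ values, provided that $S$ nearly fills one of a known family of sets. Write the elements of $\{0,1\}^L$ as pairs $(j,s)$, where the first field has at least $\log D$ bits. Let $\Delta_k(K)$ be the expectation in Lemma 2 when $\Pi$ is a uniformly random permutation and $S$ is uniform on $2^k$ points.

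**Lemma 3.** *Let $L=O(D)$, with $D$ large. Let $\mathscr K$ be a family of at most $2^{D^3}$ channels with inputs in $\{0,1\}^L$. Let $\mathscr T$ be a family of at most $2^{D^3}$ sets of values of $s$. There is a permutation $\pi$ of $\{0,1\}^L$ such that*
$$\frac1D\sum_{j=0}^{D-1}\mathbb V\big(K(\pi(j,S)),K(U)\big)\le\Delta_k(K)+\sqrt{\frac{8(\lceil\log|T|\rceil-k+3)}{D}}\tag{5}$$
*for all $K\in\mathscr K$, $T\in\mathscr T$, integers $k\ge\sqrt D$, and $S$ supported on $T$ with $H_\infty(S)\ge k$.*

*Proof of Lemmas 2 and 3.* See Appendix C. ∎

### C. A universal randomizer

Fix constants $0<\rho<R$, and put $c\triangleq\rho/(2R)$ and $c'\triangleq c/(2+2c)$. We take $n$ large throughout.

*Blocks.* Start from $n-\lceil\log n\rceil$ and repeatedly replace the current integer $x$ by $\lceil x/(1+c)\rceil$. Stop at the first value that is at most $\sqrt{\log\log n}$. List the values as $n_0<\dots<n_b$. Put $n_{-1}\triangleq0$, $\ell_i\triangleq n_i-n_{i-1}$, and $D\triangleq n_0$. Then $D\to\infty$, $b=O(\log n)$, and
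$$\ell_i\ge c'n_i\quad(i\ge0),\qquad \ell_i\le cn_{i-1}\quad(i\ge1).\tag{6}$$

The encoder computes $J\triangleq\theta(\omega)$. The realigned source is $\tilde\omega=(\tilde V,\tilde W)\triangleq\sigma^{-J}\omega$, in which the window is $\tilde V_{J+1-n}^{J}$. Define
$$B_i\triangleq\tilde V_{1-n_i}^{-n_{i-1}},\qquad G_i\triangleq(\tilde W,\tilde V_{-\infty}^{-n_i}),\qquad F\triangleq\tilde V_1^D,\qquad \Gamma\triangleq(J,F,G_b).$$
The blocks $B_0,\dots,B_b$ run backward in time, and $G_{i-1}=(G_i,B_i)$. They cover the window except for $\lceil\log n\rceil$ *leftover* symbols. The leftover symbols and $\Xi_n$ are functions of $\Gamma$.

*Payloads.* The payload of block $i$ is a string of $L_i\triangleq\lfloor R\ell_i\rfloor$ bits with two fields of fixed lengths,
$$S_i\triangleq(C_i,\phi_i(B_i)).$$
Here $\phi_i$ is a fixed source encoder and $C_0\triangleq J$. The fields $C_1,\dots,C_b$ carry any additional data.

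*First block.* Consider the sets
$$\Big\{v\in\mathcal A^D:\ \prod_{t=1}^Dp_t\ge2^{-x}\Big\},\tag{7}$$
where $x\in\{0,\dots,D^2\}$ and each $p_t\in\{0,\frac1D,\dots,1\}$ is a function of the at most $\lfloor\log_aD\rfloor$ symbols ending at $v_t$. There are at most $(D^2+1)(D+1)^{D^2}\le2^{D^3}$ such sets. Let $\mathscr T$ consist of their images under $\phi_0$. Given a family $\mathscr K$, take $\pi$ from Lemma 3 and set
$$U_0\triangleq\pi(S_0).$$

*Later blocks.* Let $\kappa_i$ denote the first $\lceil\rho\ell_i\rceil$ bits of $U_i$. For $i\ge1$, the string $\kappa_0\cdots\kappa_{i-1}$ has at least $\rho n_{i-1}\ge2L_i$ bits, by (6). Read its first $2L_i$ bits as $A_i,A_i'\in\mathrm{GF}(2^{L_i})$, and replace $A_i$ by $1$ if it is zero. Set
$$U_i\triangleq A_iS_i+A_i'.$$
The payloads can be recovered from $U_0,\dots,U_b$, one after another.

The following proposition is the core of the paper.

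**Proposition 2.** *(a) For every source and every $\eta>0$, with probability tending to one, $\mathsf L(B_i)\le\ell_i(\bar H(V)+\eta)$ for all $i$.*

*(b) Let each $U_i$ be sent through a channel $K_i$, with independent noise, whose output $O_i$ includes $\kappa_i$. Suppose that, for constants $\eta>0$ and $0\le\tau<\bar H(V|W)$:*

1. *$\phi_i$ is injective on $\{v:\mathsf L(v)\le\ell_i(\bar H(V)+\eta)\}$;*
2. *every $K_i$ is $(\tau\ell_i,2^{-\eta\ell_i})$-limited;*
3. *for $i\ge1$, the field $C_i$ and the channel $K_i$ are functions of $\Gamma$;*
4. *$K_0$ is nonrandom, and $\min_{K\in\mathscr K}\max_u\mathbb V(K_0(u),K(u))\to0$.*

*Let $\bar O_i$ be the outputs obtained when the $U_i$ are replaced by independent uniform strings. Then*
$$\mathbb V\big(p_{\Gamma O_0\cdots O_b},\ p_{\Gamma\bar O_0\cdots\bar O_b}\big)\to0,$$
*uniformly over the choices in condition 3.*

*Proof.* See Appendix D. ∎

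## IV. Achievability Based on the Universal Randomizer

### A. Achievability of Theorem 1

We place the randomizer in front of an ordinary superposition code.

**Lemma 4.** *Let $\epsilon>0$ and $0<r_1<I(X;Y|Q)$. Let $r_o=0$ or $0<r_o<I(Q;Y)$. For all large $N$ there is a polynomial-time code $x^N(u_o,u)$, for messages of at most $Nr_o$ and $Nr_1$ bits, whose maximal error probability is $2^{-\Omega(N)}$. Moreover, there are sequences $q^N(u_o)$ such that the joint type of $(q^N(u_o),x^N(u_o,u))$ is always at most $(1+\epsilon)p_{QX}$ entrywise.*

*Proof.* See Appendix E. ∎

*Construction.* We may assume $R_c+\gamma\le\lambda I(X;Y|Q)$, since otherwise no source satisfies (2). Choose $\rho=\gamma/4$, and choose $R$ and $r_1$ with
$$\lambda I(X;Y|Q)-\gamma/4<R<\lambda r_1<\lambda I(X;Y|Q).$$
Choose $r_o=0$ if $R_o=0$, and $R_o/\lambda<r_o<I(Q;Y)$ otherwise. Choose $\epsilon$ with $\epsilon\lambda\log|\mathcal X|\le\gamma/4$.

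Give the field $C_i$ length $\lceil(R_c+\gamma/4)\ell_i\rceil$. Let $\phi_i$ be the LZ78 description padded with zeros, or the zero string if the description does not fit. Under (2), the second field has at least $\ell_i(\bar H(V)+\gamma/4)$ bits. Since $\sum_{i\ge1}\ell_i=n-O(\log n)$, the fields $C_1,\dots,C_b$ have room for $M_c$ and the leftover symbols.

Send $U_i$ as the message $u$ of the code of Lemma 4 with length $N_i\triangleq\lfloor\lambda\ell_i\rfloor$. Split $M_o$ among the messages $u_o$ of blocks $1,\dots,b$, and use a fixed $u_o$ in block 0. Fill the unused channel positions with a fixed symbol.

It remains to specify $\mathscr K$. Every DMC for Eve induces a channel $U_0\mapsto(Z^{N_0},\kappa_0)$. Let $\mathscr K$ consist of the channels induced by DMCs with at most $D$ outputs and transition probabilities in $D^{-3}\mathbb Z$. Then $|\mathscr K|\le2^{D^3}$ for large $D$.

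*Complexity.* The proof of Lemma 3 shows that (5) need only be tested for $S$ uniform on $2^k$ points. Exhaustive search therefore finds $\pi$ in time $2^{2^{O(D)}}=n^{o(1)}$. The fields $\mathrm{GF}(2^{L_i})$ can be constructed deterministically in polynomial time [22]. The remaining steps are also polynomial.

*Reliability.* Bob decodes all $b+1$ codewords except with probability $\sum_i2^{-\Omega(N_i)}$. This sum vanishes by (6), because the $n_i$ are distinct integers no smaller than $D$. He then recovers the payloads, which contain $J$, $M_c$, and the leftover symbols. By Proposition 2(a), all LZ78 descriptions fit with probability tending to one. Hence $\mathbf P_e(\mathcal C_n)\to0$.

*Secrecy.* Let $K_i$ map $U_i$ to $(Z^{N_i},\kappa_i)$. We verify the conditions of Proposition 2(b). Condition 1 holds for $\eta\le\gamma/4$. Condition 3 holds because the messages and the leftover symbols are functions of $\Gamma$. For condition 4, rounding $p_{Z|X}$ changes the output law of $N_0$ channel uses by at most $N_0D^{-2}\to0$.

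For condition 2, take $\nu$ to be $\prod_tp_{Z|Q}(\cdot|q_t)$ times the uniform law on $\kappa_i$. The log-likelihood ratio is
$$\lceil\rho\ell_i\rceil+\sum_{t=1}^{N_i}\log\frac{p_{Z|X}(Z_t|x_t)}{p_{Z|Q}(Z_t|q_t)} .$$
The summands are independent and bounded. By the constraint on the joint type, their total mean is at most
$$N_i(1+\epsilon)I(X;Z|Q)\le\ell_i\big(\lambda I(X;Z|Q)+\gamma/4\big).$$
Hoeffding's inequality now gives condition 2 for some $\eta>0$, with $\tau=\lambda I(X;Z|Q)+3\gamma/4$. By (3), $\tau<\bar H(V|W)$.

When the $U_i$ are independent and uniform, the law of $Z^N$ given $\Gamma$ depends only on $M_o$. Call this law $\bar p_{M_o}$. Since $\Xi_n$ is a function of $\Gamma$, Proposition 2(b) gives $\mathbf S(\mathcal C_n)\to0$. ∎

### B. Achievability of Theorem 2

We may assume $I(Q;Y)>0$. Indeed, replacing $Q$ by $X$ with a small probability, and recording in $Q$ whether this happened, ensures $I(Q;Y)>0$ and preserves (4).

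Since $I(X;Y)=I(Q;Y)+I(X;Y|Q)$, the inequalities (4) allow us to choose $\beta\in(0,1)$ with
$$\max\{I(X;Z|Q),\,H-I(Q;Y)\}<\beta H<\min\{I(X;Y|Q)-R_c,\,H\}.$$
Apply Theorem 1 to the last $\lfloor\beta n\rfloor$ public symbols, with $\lambda=1/\beta$, constant $W$, and a confidential rate slightly above $R_c/\beta$. Let $M_o$ be the LZ78 description of the earlier public symbols, or the zero string if it does not fit, with
$$(1-\beta)H/\beta<R_o<I(Q;Y)/\beta .$$

For small $\gamma$, conditions (2) and (3) hold whenever $\bar H(V)$ is near $H$. By (1) and the ergodic theorem, the description in $M_o$ then fits with probability tending to one. For every confidential message, Eve's output law is within $\mathbf S(\mathcal C_{\lfloor\beta n\rfloor})+o(1)$ of $\mathbb E\,\bar p_{M_o}$, which does not depend on that message. ∎

### C. Achievability of Theorem 3

Run the randomizer with $R=\max\{\rho,\lceil\log a\rceil\}+1$. Let $\phi_i$ be the uncompressed binary representation padded with zeros, and leave $C_1,\dots,C_b$ empty. Take $O_i=\kappa_i$ and $\mathscr K=\{K_0\}$.

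Each $K_i$ is $(\lceil\rho\ell_i\rceil,0)$-limited, so Proposition 2(b) applies with any $\tau\in(\rho,\bar H(V|W))$. Set $\mathrm{Ext}_n\triangleq\kappa_0\cdots\kappa_b$. For uniform inputs, this string is uniform and independent of $\Gamma$, and hence of $W$. ∎

## V. Conclusion

For stationary ergodic data, strong secrecy over a wiretap channel needs no seed, no source model, and no advance choice of what is to be hidden. These properties come at no loss of rate in the multiplexing problem, and they fail under an entropy guarantee alone.

Two limitations should be noted. We measure secrecy in variational distance, as in [1], and we do not claim that the unnormalized mutual information vanishes. We also obtain no rate of convergence. Since the first block has length at most $\sqrt{\log\log n}$, our codes are not practical. An algebraic replacement for Lemma 3 would remove this restriction on the first block's search, and finding one is the main problem left open.

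## Appendix A: Converse of Theorem 2

We follow the argument of [3]. The input $X^n$ is a function of $M_c$, $V^n$, and the seed. Fano's inequality gives
$$nR_c+nH\le I(X^n;Y^n)+o(n).$$
Secrecy and the continuity of entropy give $I(M_c;Z^n)=o(n)$. Hence
$$I(X^n;Z^n)\le I(M_c;Z^n)+H(X^n|M_c)\le nH+o(n).$$
Together, these bounds yield $nR_c\le I(X^n;Y^n)-I(X^n;Z^n)+o(n)$.

Let $Q_t\triangleq(Y_1^{t-1},Z_{t+1}^n)$, so that $Q_t-X_t-Y_tZ_t$. Memorylessness and the Csiszár sum identity give
$$I(X^n;Y^n)\le\sum_tI(X_t;Y_t),\qquad I(X^n;Z^n)\ge\sum_tI(X_t;Z_t|Q_t),$$
$$I(X^n;Y^n)-I(X^n;Z^n)=\sum_t\big[I(X_t;Y_t|Q_t)-I(X_t;Z_t|Q_t)\big].$$
Adjoin a uniform time index to $Q_t$. The non-strict form of (4) then holds up to $o(1)$. The support lemma [23] bounds the alphabet of $Q$, and compactness completes the proof. ∎

## Appendix B: Proof of Lemma 1

At most $da^d=2^{o(r)}$ words of length $r$ fail to be aperiodic. Since $\bar H(V)>0$, the Shannon–McMillan theorem gives $\mathbb P[w(\omega)=\bot]\to0$.

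Say that a *change* occurs at $\omega$ if $w(\sigma\omega)\ne w(\omega)$. A change requires some word to enter or leave the set of words present in the window. Once a word enters this set, it stays for at least $n-r+1$ shifts. By stationarity, a given word therefore enters with probability at most $1/(n-r+1)$, and the same bound holds for leaving. Hence
$$\xi\triangleq\mathbb P[\text{change}]\le\frac{2a^r}{n-r+1}=O(n^{-1/2}).$$

Say that a *reset* occurs at $\omega$ if $w(\omega)\ne\bot$ and $\mathrm{age}(\omega)=0$. Two occurrences of an aperiodic word are more than $d$ positions apart. Among $d$ consecutive shifts, the number of resets thus exceeds the number of changes by at most one. Taking expectations gives $\mathbb P[\text{reset}]\le1/d+\xi$.

If $w(\omega)\ne\bot$ and no change or reset occurs at $\sigma^j\omega$ for $|j|\le D$, the age increases by one at each of these shifts. The failure probability is therefore at most
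$$o(1)+(2D+1)(1/d+2\xi),$$
which vanishes because $D=o(d)$. ∎

## Appendix C: Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* Write $K=K'+K''$, where $K'(o|u)$ equals $K(o|u)$ if $K(o|u)\le2^\tau\nu(o)$ and is zero otherwise. Every row of $K''$ has mass at most $\zeta$, so $K''$ contributes at most $\zeta$ to the distance.

For distinct $s$ and $s'$, the variables $K'(o|\Pi(s))$ and $K'(o|\Pi(s'))$ have nonpositive covariance. With $\bar K\triangleq K(U)$, it follows that
$$\mathrm{Var}\Big(\sum_sp_S(s)K'(o|\Pi(s))\Big)\le2^{-k}\,\mathbb E\big[K'(o|U)^2\big]\le2^{\tau-k}\nu(o)\bar K(o).$$
The mean of this sum is $\mathbb E[K'(o|U)]$. Take square roots, sum over $o$, and apply the Cauchy–Schwarz inequality. ∎

*Proof of Lemma 3.* A distribution with min-entropy at least $k$ is a mixture of uniform distributions on $2^k$-point subsets of its support. By convexity, it suffices to treat $S$ uniform on a set $A\subseteq T$ of size $2^k$.

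Choose $\pi$ uniformly at random, and let $\Psi$ be the left side of (5). Then $\mathbb E\Psi=\Delta_k(K)$. Expose the $D2^k$ values $\pi(j,s)$, $s\in A$, one at a time. The conditional laws given two possible next values are related by a transposition. This transposition alters at most two values of $\pi$, and so changes $\Psi$ by at most $2/(D2^k)$. Azuma's inequality gives
$$\mathbb P[\Psi>\Delta_k(K)+\epsilon]\le\exp(-\epsilon^2D2^k/8).$$

Put $x\triangleq\lceil\log|T|\rceil-k\ge0$ and $\epsilon^2\triangleq8(x+3)/D$. There are at most $(e2^x)^{2^k}$ choices of $A$. For fixed $(K,T,k)$, the probability that some $A$ violates (5) is thus at most
$$\exp\big(2^k(1+x\ln2-x-3)\big)\le\exp(-2^{\sqrt D}).$$
There are $O(D2^{2D^3})$ triples $(K,T,k)$, so a suitable $\pi$ exists for large $D$. ∎

## Appendix D: Proof of Proposition 2

Write $h\triangleq\bar H(V|W)$. Fix $\delta\in(0,\eta)$ and put $\epsilon\triangleq c'\delta/10$. These constants enter only the analysis.

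### Step 1: Typical sequences

Define the nonnegative integrable functions
$$\imath\triangleq-\log\mu(V_0|V_{-\infty}^{-1},W),\quad \imath_m\triangleq-\log\mu(V_0|V_{-m}^{-1},W),\quad \imath_m'\triangleq-\log\mu(V_0|V_{-m}^{-1}).$$
We have $\mathbb E\imath=h$. By martingale convergence, we can fix $m$ such that $\mathbb E\imath_m\le h+\epsilon$ and $\mathbb E\imath_m'\le\bar H(V)+\epsilon$.

Let $\mathcal E$ be the set of $\omega$ such that, for all $u\le v$ and $f\in\{\imath,\imath_m,\imath_m'\}$,
$$\Big|\sum_{t=u}^v\big(f(\sigma^t\omega)-\mathbb Ef\big)\Big|\le\epsilon\max\{|u|,|v|,D\}.\tag{8}$$
Apply Birkhoff's theorem to $\sigma$ and $\sigma^{-1}$. For almost every $\omega$, the left side is at most $\frac\epsilon3\max\{|u|,|v|\}+C(\omega)$, with $C(\omega)$ finite. Since $D\to\infty$,
$$\mathbb P\big[\sigma^{-j}\omega\in\mathcal E\text{ for all }0\le j<D\big]\to1.\tag{9}$$

If $\tilde\omega\in\mathcal E$, then (1), (6), and (8) give, for large $n$ and all $i$,
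$$\mathsf L(B_i)\le\ell_i(\bar H(V)+\epsilon)+\epsilon n_i+o(\ell_i)\le\ell_i(\bar H(V)+\delta).\tag{10}$$
This proves part (a). From now on we assume the hypotheses of part (b), so that $h>0$, and we take $\delta<(h-\tau)/2$.

### Step 2: The clock is an independent seed

Let
$$\mathcal B\triangleq\{\omega\in\mathcal E:\ \theta(\sigma^j\omega)=j\text{ for all }0\le j<D\}.$$
The sets $\sigma^j\mathcal B$, $0\le j<D$, have equal measure. They are disjoint because $\theta=j$ on $\sigma^j\mathcal B$. By Lemma 1 and (9), their union has probability tending to one. In particular, $\mu(\mathcal B)\ge1/(2D)$ for large $n$.

We condition on this union, which changes both laws in the proposition by $o(1)$. Under the conditioning, $J$ is exactly uniform and independent of $\tilde\omega$, and $\tilde\omega$ has law $\tilde\mu\triangleq\mu(\cdot|\mathcal B)$. Below, $B_i$, $G_i$, and $F$ are regarded as functions of $\tilde\omega$. Note that (8) and (10) hold with $\tilde\mu$-probability one.

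### Step 3: Conditional entropy of the blocks

We claim that, except with $\tilde\mu$-probability $4D2^{-\epsilon n_i}$,
$$\tilde\mu(B_i|G_i,F)\le2^{-\ell_i(h-\delta)}.\tag{11}$$
Write $B_{<i}\triangleq(B_0,\dots,B_{i-1})$. The chain rule gives
$$\tilde\mu(B_i|G_i,F)=\frac{\tilde\mu(B_i,B_{<i},F|G_i)}{\tilde\mu(F|G_i)\ \tilde\mu(B_{<i}|G_i,B_i,F)}.\tag{12}$$

The numerator is at most $\mu(B_i,B_{<i},F|G_i)/\mu(\mathcal B|G_i)$. The chain rule and (8) for $\imath$ give
$$\mu(B_i,B_{<i},F|G_i)\le2^{-(n_i+D)h+\epsilon n_i}.$$
For $x>0$ we also have $\tilde\mu\{\mu(\mathcal B|G_i)\le x\}\le x/\mu(\mathcal B)\le2Dx$. Thus the numerator is at most $2^{-(n_i+D)h+2\epsilon n_i}$, except with probability $2D2^{-\epsilon n_i}$.

For an interval $\mathcal I$, let $\psi_{\mathcal I}$ be the following distribution on $\mathcal A^{\mathcal I}$. The first $m$ symbols are uniform. The later ones follow the transition probabilities of $\mu$ given the previous $m$ symbols and $\tilde W$. This distribution is a function of $\tilde W$. If $\mathcal I\subseteq[1-n_i,D]$ and $|\mathcal I|\le n_i$, then (8) for $\imath_m$ gives
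$$-\log\psi_{\mathcal I}(\tilde V_{\mathcal I})\le m\log a+|\mathcal I|(h+\epsilon)+\epsilon n_i\le|\mathcal I|h+3\epsilon n_i.\tag{13}$$
For any random variable $G$ that determines $\tilde W$, summing over the values of $\tilde V_{\mathcal I}$ shows that
$$\tilde\mu\big\{\tilde\mu(\tilde V_{\mathcal I}|G)\le x\,\psi_{\mathcal I}(\tilde V_{\mathcal I})\big\}\le x .$$
Apply this with $x=2^{-\epsilon n_i}$ to each factor in the denominator of (12). Except with probability $2\cdot2^{-\epsilon n_i}$, the denominator is at least $2^{-(D+n_{i-1})h-8\epsilon n_i}$.

The ratio (12) is therefore at most $2^{-\ell_ih+10\epsilon n_i}$. Since $10\epsilon n_i\le\delta\ell_i$ by (6), the claim follows.

### Step 4: The first block lies in a small set

Round each transition probability of $\psi_{[1-D,0]}$ up to a multiple of $1/D$. The resulting product $\hat\psi$ dominates $\psi_{[1-D,0]}$ and has total mass at most $(1+a/D)^D\le e^a$.

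Let $x\triangleq\lceil D(h+3\epsilon)\rceil$. For large $n$, the set $\{\hat\psi\ge2^{-x}\}$ has the form (7). It has at most $e^a2^x$ elements, and it contains $B_0$ by (13). Hence there is a set $T\in\mathscr T$, determined by $\tilde W$, such that
$$\phi_0(B_0)\in T,\qquad \lceil\log|T|\rceil\le D(h+\delta).\tag{14}$$

### Step 5: Replacing the blocks one at a time

Let $e_i$ be the variational distance between the laws of
$$(J,F,G_i,O_0,\dots,O_i)\quad\text{and}\quad(J,F,G_i,\bar O_0,\dots,\bar O_i).$$
We must show that $e_b\to0$.

Given $(G_i,F)$, let $\mathcal G_i$ be the set of values of $B_i$ that satisfy (10) and (11), and also (14) if $i=0$. Let $\xi_i$ be the conditional probability of its complement, so that $\mathbb E\xi_i\le4D2^{-\epsilon n_i}$.

Suppose $\xi_i\le1/2$. Conditioning on $\mathcal G_i$ changes the law of $B_i$ by $\xi_i$. Since $\phi_i$ is injective on $\mathcal G_i$, it leaves $\phi_i(B_i)$ with min-entropy at least
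$$k_i\triangleq\lfloor\ell_i(h-\delta)\rfloor-1 .$$
If instead $\xi_i>1/2$, any variational distance is at most $2\xi_i$. We may therefore assume this min-entropy bound at an average cost of $2\mathbb E\xi_i$.

*The first block.* The clock $J$ is uniform and independent of $(G_0,F,B_0)$. Given $(G_0,F)$, apply Lemma 3 with the set $T$ of (14) and the member of $\mathscr K$ closest to $K_0$. By condition 4, passing between these two channels changes both sides of (5) by $o(1)$. Lemma 2 and condition 2 give $\Delta_{k_0}(K_0)\to0$. Hence
$$e_0\le o(1)+\sqrt{\frac{8(2\delta D+5)}{D}}=4\sqrt\delta+o(1).$$

*The later blocks.* For $i\ge1$, the tuple $(J,F,G_i,O_0,\dots,O_i)$ is obtained from $(J,F,G_{i-1},O_0,\dots,O_{i-1})$ by a fixed stochastic map. At a cost of $e_{i-1}$, we may replace the earlier outputs by $\bar O_0,\dots,\bar O_{i-1}$.

These outputs are generated from $\Gamma$, which is a function of $(J,F,G_i)$, and from fresh randomness. Two facts follow:

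- given $(J,F,G_i,\bar O_0,\dots,\bar O_{i-1})$, the block $B_i$ has law $\tilde\mu(\cdot|G_i,F)$;
- the bits that define $(A_i,A_i')$ are uniform and independent of $(J,F,G_i)$.

Given $(J,F,G_i)$, both $C_i$ and $K_i$ are fixed. The bits defining $A_i$ are all zero with probability $2^{-L_i}$. Outside this event, $s\mapsto A_is+A_i'$ is a pairwise independent permutation. Lemma 2 gives
$$e_i\le e_{i-1}+8D2^{-\epsilon n_i}+2^{-L_i}+2^{-\eta\ell_i}+2^{(\tau\ell_i-k_i)/2}.$$

By (6) and the choice of $\delta$, the increment is $O(D2^{-c''n_i})$ for a constant $c''>0$. The $n_i$ are distinct integers no smaller than $D$, so the increments sum to $O(D2^{-c''D})\to0$.

Thus $\limsup e_b\le4\sqrt\delta$. None of the bounds depends on the choices in condition 3. Since $\delta$ is arbitrarily small and the randomizer does not depend on it, part (b) follows. ∎

## Appendix E: Proof of Lemma 4

We concatenate codes in the usual way. Choose $\epsilon'>0$ so that $r_o/(1-\epsilon')^2$ and $r_1/(1-\epsilon')^2$ still satisfy the hypotheses. For some $\xi>0$ and all large lengths, there are binary outer codes of rate at least $1-\epsilon'$ that correct a fraction $2\xi$ of errors in polynomial time [24].

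Random superposition coding [23] gives an inner code of constant length $N'$ with at least these two enlarged rates. Count a codeword as an error if its joint type with its cloud center exceeds $(1+\epsilon/2)p_{QX}$ in some entry. Expurgate first the worst clouds and then the worst codewords in each cloud. The remaining code satisfies the type constraint and has maximal error probability at most $\xi$. When $r_o=0$, a single cloud is kept.

Use $\lfloor N/N'\rfloor$ inner codewords, and protect each bit position of the inner messages by a separate outer codeword. The outer codewords for the cloud bits encode only $u_o$, so the sequence of cloud centers depends only on $u_o$. Fill the remaining positions with a fixed pair in the support of $p_{QX}$.

Decoding fails only if more than a fraction $2\xi$ of the inner codewords are decoded incorrectly. By Hoeffding's inequality, this has probability $2^{-\Omega(N)}$. ∎

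## Appendix F: Proof of Proposition 1

The argument is in the spirit of [8]. Call a pair $(m_c,v)$ *good* if it is decoded with error probability below $1/2$. Good pairs have distinct codewords, and their fraction tends to one.

For small $\epsilon>0$, a Hamming ball of radius $\epsilon n$ contains $o(2^{nR_c})$ words. For two independent uniform messages and a common uniform $v\in\mathcal S_n$, the two codewords therefore differ in at least $\epsilon n$ positions with probability tending to one.

By averaging, there are messages $m_c,m_c'$, a position $t$, and letters $x\ne x'$ with the following property. For at least a fraction $\epsilon/(2|\mathcal X|^2)$ of the words $v\in\mathcal S_n$, the codewords of $(m_c,v)$ and $(m_c',v)$ carry $x$ and $x'$ at position $t$. Let $\mathcal S_n'$ be the set of these words. For a public word in $\mathcal S_n'$, the symbol $Z_t$ distinguishes the two messages with advantage $\mathbb V(p_{Z|X=x},p_{Z|X=x'})$, which is bounded away from zero. ∎
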